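\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\BC}{\mathbb C}\newcommand{\BQ}{\mathbb Q}\newcommand{\BZ}{\mathbb Z}
\newcommand{\BF}{\mathbb F}\newcommand{\BA}{\mathbb A}\newcommand{\kk}{\Bbbk}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}\newcommand{\ft}{\mathfrak t}\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
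\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Adm}{Adm}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\Sol}{Sol}

\title[Jordan Decomposition for Admissible Modules]{Jordan Decomposition for Admissible $(\mathfrak g,K)$-Modules with Arbitrary Infinitesimal Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Generalized Harish-Chandra modules, Whittaker modules, W-algebras, D-modules, Character formula}
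\subjclass[2020]{17B10, 22E47, 32C38}

\begin{document}

\begin{abstract}
Let $K$ be any reductive subgroup of a complex reductive group $G$. We prove that the category of admissible $(\fg,K)$-modules with any infinitesimal character is equivalent to a finite direct sum of categories with rational infinitesimal character. The summands are indexed by rigid $K$-orbits in $\fk^\perp$. Each consists of modules over a finite W-algebra of a Levi subalgebra tensored with a Weyl algebra. As a special case, we classify the irreducible admissible modules whose infinitesimal character is irrational on every coroot.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group and let $K\subseteq G$ be a reductive subgroup, possibly disconnected. The subject of this paper is the category $\Adm(\fg,K)_\lambda$ of \textit{admissible} $(\fg,K)$-modules with infinitesimal character $\chi_\lambda$. These are the finitely generated modules in which every $K$-type has finite multiplicity. For symmetric $K$ they are Harish-Chandra modules, and for a maximal torus they are weight modules. In general they are the generalized Harish-Chandra modules of finite type of Penkov and Zuckerman \cite{PZ}.

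In the classical categories, a non-integral infinitesimal character can be traded for an integral one on a smaller Lie algebra. This is due to Soergel \cite{Soe} for highest weight modules and, on the level of multiplicities, to Vogan \cite{Vog} for Harish-Chandra modules. For Whittaker modules, following Kostant \cite{Kos}, Mili\v ci\'c--Soergel \cite{MS} and Romanov \cite{Rom}, Zhao \cite{Zha} computed the irreducible characters at every $\lambda$ from parabolic subgroups of the integral Weyl group. He also suggested that non-integral problems in other categories should yield to a similar reduction.

For general $K$ there are two obstacles. First, $K$ usually has infinitely many orbits on the flag variety, so the standard modules on which the Kazhdan--Lusztig algorithms rest are not available. Second, the integral Weyl group does not carry enough information, even when the orbits are finite in number. For the diagonal $SL_2\subset SL_2^3$, take three irrational parameters whose sum is an integer. No root is integral, but the category has non-split extensions between distinct irreducible modules. It is thus unclear what the smaller category should be.

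This paper identifies it, for every $K$, as far as the irrational part of $\lambda$ is concerned. The answer is built from generalized Whittaker modules for a Levi subalgebra and from a Weyl algebra, which accounts for the extra extensions. The statement resembles the Jordan decomposition of Bonnaf\'e--Rouquier \cite{BR} for finite reductive groups.

\subsection{The main theorem and the character formula}\label{sub:main}

Fix a maximal torus $T\subseteq G$ and let $\lambda\in\ft^*$. Let $\fc=\fc(\lambda)$ be the smallest subspace of $\ft^*$ defined over $\BQ$ such that $\lambda\in\ft^*_\BQ+\fc$. Choose $\lambda_0\in\ft^*_\BQ$ with $\lambda-\lambda_0\in\fc$. The centralizer $L$ of $\fc$ is the Levi subgroup with roots $\{\alpha\mid\alpha^\vee(\lambda)\in\BQ\}$. We call $c\in\fc$ \textit{generic} if its coordinates in a rational basis of $\fc$ are algebraically independent. Choose a generic $c$.

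Let $\fk^\perp\subseteq\fg^*$ be the annihilator of $\fk$. Suppose that $x\in\fk^\perp$ has a closed $K$-orbit and that its semisimple part is conjugate to $c$. After a conjugation, $x=c+e$ with $e\in\fl^*$ nilpotent, and the stabilizer $K_x$ is a reductive subgroup of $L$ centralizing an $\mathfrak{sl}_2$-triple through $e$. The subspace $\fk\cdot x$ is isotropic in $T_x(G\cdot x)$, so
\[
S_x=(\fk\cdot x)^\perp/\fk\cdot x
\]
is a symplectic $K_x$-module. We call the orbit \textit{rigid} if $S_x^{K_x}=0$, and we write $\Omega(c)$ for the set of rigid orbits. Put
\[
\cB_x=\BA(S_x)\otimes\cW(\fl,e),
\]
where $\BA$ denotes the Weyl algebra and $\cW$ the finite W-algebra. There is a natural category $\Adm(\cB_x,K_x)_{\lambda_0}$ of admissible $(\cB_x,K_x)$-modules on which the center $\cZ(\fl)$ of $\cU(\fl)$ acts by $\chi_{\lambda_0}$ (\S\ref{sec:prelim}). By Skryabin's equivalence, $\cW(\fl,e)$-modules are the same as generalized Whittaker modules for $\fl$.

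\begin{theorem}[Jordan decomposition]\label{thm:main}
For every reductive $K\subseteq G$ and every $\lambda\in\ft^*$, the set $\Omega(c)$ is finite and there is an equivalence of $\BC$-linear abelian categories
\[
\Adm(\fg,K)_\lambda\;\cong\bigoplus_{Kx\in\Omega(c)}\Adm(\cB_x,K_x)_{\lambda_0},\qquad M\mapsto(M_x).
\]
If $\lambda-\lambda_0$ is itself generic in $\fc$, the equivalence can be chosen so that $M|_K\cong\bigoplus_x\Ind_{K_x}^KM_x$.
\end{theorem}

No regularity is imposed on $\lambda$ and no finiteness on the $K$-orbits. The theorem has an immediate consequence in which W-algebras do not appear.

\begin{corollary}
The category $\Adm(\fg,K)_\lambda$ depends only on the rational affine subspace $\lambda+\fc(\lambda)$. It is zero unless a generic element of $\fc(\lambda)$ is conjugate to the semisimple part of a point of a rigid orbit.
\end{corollary}

If no $\alpha^\vee(\lambda)$ is rational, then $L=T$ and the right side of Theorem \ref{thm:main} can be computed completely. Each rigid orbit determines a set of \textit{chambers}, whose points are pairs $(a,\chi)$ of a vector $a$ and a character $\chi$ of $K_x$ (\S\ref{sub:chambers}).

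\begin{theorem}[Character formula]\label{thm:char}
Assume $\alpha^\vee(\lambda)\notin\BQ$ for all roots $\alpha$. The irreducible objects $L(x,\Delta)$ of $\Adm(\fg,K)_\lambda$ are parameterized by pairs of an orbit $Kx\in\Omega(c)$ and a bounded chamber $\Delta$ for $x$. If $\lambda-\lambda_0$ is generic, then
\[
L(x,\Delta)|_K\cong\bigoplus_{(a,\chi)\in\Delta}\Ind_{K_x}^K\chi .
\]
\end{theorem}

When $K$ is spherical we also determine these blocks and their composition multiplicities (Theorem \ref{thm:spherical}).

For symmetric $K$, closed orbits in $\fk^\perp$ are semisimple and $S_x=0$. Theorem \ref{thm:main} then relates $(\fg,K)$ to $(\fl,K\cap L)$, as parabolic induction does. For other $K$, both $e$ and $S_x$ can be nonzero. The quadruple $(L,K_x,e,S_x)$ has the shape of the data defining a hyperspherical variety in \cite{BZSV}.

Three limitations should be noted. The theorem reduces $\lambda$ to a rational parameter, not to an integral one, and it gives no information when $\lambda$ is already rational. The formula for $K$-types is proved only for generic $\lambda-\lambda_0$. Finally, $K$ is reductive, so the results of \cite{Zha} are not a special case.

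\subsection{An outline of proof}

Suppose first that $\lambda-\lambda_0$ is generic. A transcendental number can be regarded as the inverse of a formal variable, so we may write $\lambda=\lambda_0+\hbar^{-2}c$ over a field of Laurent series. We prove three statements.
\begin{enumerate}[label=(S.\arabic*)]
\item Every admissible module has an $\hbar$-adic lattice. Its reduction modulo $\hbar$ is supported over finitely many closed orbits $Kx\subseteq\fk^\perp$.
\item Completion at $x$ is an equivalence on lattices supported over $Kx$.
\item The completed enveloping algebra is a Weyl algebra over the completion of $\cB_x$, in coordinates adapted to the action of $K$. The Weyl algebra factor can be removed from modules.
\end{enumerate}
Applying (S.1) and (S.2) to $\cB_x$ as well, we obtain the generic case.

This argument says nothing about a parameter such as $\sqrt2$. To reach it we use two actions of $\Aut(\BC)$. One conjugates $\lambda$. The other comes from the irregular Riemann--Hilbert correspondence and conjugates $\exp(2\pi i\lambda)$. By the theorems of Ax and Gelfond--Schneider, the two actions together carry any $\lambda$ to a generic point of $\lambda+\fc$.

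Several ideas are borrowed. Steps (S.2) and (S.3) follow Losev's method of completions \cite{Lo10,Lo11}, and we use his decomposition theorem. Slices and Weil generic parameters play a related role in the work of Bezrukavnikov--Losev on quiver varieties \cite{BL}. The trace argument in (S.1) is in the spirit of \cite{ES}, and the Euler element in (S.3) is modeled on \cite{BLM}. Playing the two actions of $\Aut(\BC)$ against each other is the idea behind the absolute sets of Simpson and Budur--Wang \cite{BW}.

\subsection{Outline of the paper}

Definitions are collected in \S\ref{sec:prelim}. We prove (S.1) and (S.2) in \S\ref{sec:lattices} and (S.3) in \S\ref{sec:slice}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof} and the character formula in \S\ref{sec:char}. In \S\ref{sec:example} we work out the pair $(\mathfrak{gl}_{n+1}\oplus\mathfrak{gl}_n,GL_n)$.

\section{Preliminaries}\label{sec:prelim}

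Until \S\ref{sec:proof} we work over an algebraically closed field $\kk$ of characteristic $0$. Put $R=\kk[[\hbar]]$ and $\BF=\kk((\hbar))$. For a rational $K$-module $M$ and a finite dimensional $K$-module $\tau$, write $M_\tau=\Hom_K(\tau,M)$. Infinitesimal characters are normalized so that $\chi_\lambda=\chi_{w\lambda}$ for $w$ in the Weyl group $W$.

\subsection{Hamiltonian algebras}

We need a setting that contains both sides of Theorem \ref{thm:main}.

\begin{definition}
A \textbf{Hamiltonian algebra} consists of the following data.
\begin{enumerate}[label=(\alph*)]
\item A filtered algebra $\cB=\bigcup_{i\ge0}F_i\cB$ with $F_0\cB=\kk$ and $[F_i\cB,F_j\cB]\subseteq F_{i+j-2}\cB$, such that $\gr\cB=\kk[Y]$ is a polynomial algebra in finitely many variables.
\item A rational action of a reductive group $K$ on $\cB$ preserving the filtration, and an equivariant linear map $\Phi:\fk\to F_2\cB$ with $[\Phi(\xi),b]=\xi\cdot b$.
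\item A central subalgebra $Z\subseteq\cB^K$ such that the zero set $Y_0\subseteq Y$ of the positive degree part of $\gr Z$ is a finite union of symplectic leaves.
\end{enumerate}
A \textbf{$(\cB,K)$-module} is a $\cB$-module with a compatible rational $K$-action whose differential is $\Phi$. It is \textbf{admissible} if it is finitely generated and every $M_\tau$ is finite dimensional. We write $\Adm(\cB,K)_\chi$ for the category of admissible modules on which $Z$ acts by $\chi$.
\end{definition}

The Poisson variety $Y$ has a contracting $\mathbb G_m$-action with fixed point $0$. The degree $2$ symbol of $\Phi$ is a moment map $\mu:Y\to\fk^*$. The first example is $\cU(\fg)$, with $\fg$ placed in degree $2$ and $Z=\cZ(\fg)$.

Let $\cB_R=\sum_i\hbar^iF_i\cB\otimes R\subseteq\cB\otimes\BF$. It is noetherian, and $\cB_R/\hbar\cB_R=\kk[Y]$. Put $\Phi_\hbar=\hbar^2\Phi$ and $\{a,b\}=\hbar^{-2}[a,b]$. For $x\in Y$, let $\fm\subseteq\cB_R$ be the preimage of the maximal ideal of $x$, and let $\cB^\wedge_x$ be the $\fm$-adic completion. When $x=0$ we write $\cB^\wedge$. This is a complete noetherian local ring without $\hbar$-torsion, and $\{\fm^i,\fm^j\}\subseteq\fm^{i+j-2}$. Every ideal of $\cB_R$ containing $\hbar$ is polycentral, so it has the Artin--Rees property \cite[\S4.2]{MR}. In particular, completion is exact on finitely generated modules.

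\subsection{W-algebras}

For a symplectic vector space $V$, the Weyl algebra $\BA(V)$ has the Bernstein filtration and the map $\Phi_V:\mathfrak{sp}(V)\to F_2\BA(V)$ given by symmetrized quadratic elements. Let $L$ be connected reductive and $e\in\fl^*$ nilpotent, and let $Q$ be the centralizer of an $\mathfrak{sl}_2$-triple through $e$. The algebra $\cW=\cW(\fl,e)$ has the Kazhdan filtration, and $\gr\cW$ is the coordinate ring of the Slodowy slice.

\begin{theorem}[{Losev \cite{Lo10}, \cite[\S2.3]{Lo11}}]\label{thm:losev}
There is an isomorphism of topological $R$-algebras
\[
\cU(\fl)^\wedge_e\cong\BA(V_e)^\wedge\hot_R\cW^\wedge,\qquad V_e=T_e(L\cdot e),
\]
which is equivariant for $Q$ and for the Kazhdan action of $\mathbb G_m$.
\end{theorem}

By homogeneity, this isomorphism induces the usual embedding $\cZ(\fl)\to\cW$. It sends $\hbar^2\eta$, for $\eta\in\operatorname{Lie}Q$, to $\hbar^2(\Phi_{V_e}(\eta)+\Phi_\cW(\eta))$, which defines $\Phi_\cW(\eta)\in F_2\cW$. We fix such an isomorphism over $\Qb$ for each nilpotent orbit.

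If $H\subseteq Q$ is reductive and $S$ is a symplectic $H$-module, then $\BA(S)\otimes\cW$ is a Hamiltonian algebra for $H$, with $\Phi=\Phi_S+\Phi_\cW$ and $Z=\cZ(\fl)$. Here $Y_0$ is the product of $S$ with the nilpotent part of the Slodowy slice. This defines the categories $\Adm(\cB_x,K_x)_{\lambda_0}$.

\subsection{Rigid orbits}

The definitions of $S_x$, $\cB_x$ and $\Omega(c)$ in \S\ref{sub:main} make sense for any $c\in\ft^*$ with centralizer $L$.

\begin{lemma}\label{lem:finite}
The set $\Omega(c)$ is finite. If $Kx$ is closed but not rigid, then $\cB_x$ has no nonzero admissible module.
\end{lemma}

\begin{proof}
Only finitely many $G$-orbits $\cO$ have semisimple part conjugate to $c$. The stabilizers of closed $K$-orbits in $\fk^\perp$ form finitely many conjugacy classes. So we may fix $\cO$ and $H=K_x$. If $x$ is rigid, then
\[
T_x(\cO\cap\fk^\perp)^H\subseteq\big((\fk\cdot x)^\perp\big)^H=(\fk\cdot x)^H=T_x(N_K(H)\cdot x).
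\]
Hence $N_K(H)\cdot x$ is open in $(\cO\cap\fk^\perp)^H$, and there are finitely many such orbits. If $x$ is not rigid, the Weyl algebra $\BA(S_x^H)$ acts on every $M_\tau$, and it has no nonzero finite dimensional module.
\end{proof}

\section{Lattices}\label{sec:lattices}

Let $\cB$ be a Hamiltonian algebra. A \textbf{lattice} is a finitely generated $\cB_R$-module $\Lambda$ without $\hbar$-torsion, with a compatible rational $K$-action, such that $\Phi_\hbar(\xi)$ acts as $\hbar^2\xi$ and every $\Lambda_\tau$ is finite over $R$. Then $\overline\Lambda=\Lambda/\hbar\Lambda$ is an equivariant coherent sheaf on $\mu^{-1}(0)$. It is generated by finitely many isotypic components, so its support lies over a finite subset of $Y\git K$. If this subset is contained in $\{y\}$, we say that $\Lambda$ is \textbf{supported over $y$}, or over the closed orbit above $y$.

\subsection{Existence of lattices}

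\begin{lemma}\label{lem:trace}
If the support of $\overline\Lambda$ is contained in $Y_0$, then $\Lambda$ is supported over $0$. The same holds if $R$ is replaced by $R'=\kk[[\hbar^{1/n}]]$ and $\cB_R$ by $\cB_\epsilon=\sum_i\epsilon^iF_i\cB\otimes R'$, where $\epsilon$ is a positive power of $\hbar^{1/n}$ and reduction is taken modulo $\hbar^{1/n}$.
\end{lemma}

\begin{proof}
We treat the general form. Let $y$ be a point in the support of some $\overline\Lambda_\tau$. For $f,g\in\kk[Y]^K$, choose lifts $\tilde f,\tilde g\in\cB_\epsilon^K$. The element $\epsilon^{-2}[\tilde f,\tilde g]$ lifts $\{f,g\}$ and has trace zero on $\Lambda_\tau$. Therefore
\[
\sum_{y'}n_{y'}\{f,g\}(y')=0,
\]
where $y'$ runs over the support of $\overline\Lambda_\tau$ and the $n_{y'}$ are positive integers. Multiply $f$ by an invariant which is $1$ to second order at $y$ and vanishes to second order at the other points. We obtain $\{f,g\}(y)=0$ for all $f,g$.

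Let $x$ be a point of the closed orbit over $y$. It lies in the support of $\overline\Lambda$, so $x\in\mu^{-1}(0)\cap Y_0$. Since $Y_0$ has finitely many leaves, each is $\mathbb G_m$-stable, and the Euler vector $v$ at $x$ is tangent to the leaf. Hence $v$ is the image under the Poisson tensor of a covector $\omega$, which we may average to be $K_x$-invariant. For $\xi\in\fk$,
\[
\omega(\xi\cdot x)=\pm d\mu_\xi(v)=\pm2\mu_\xi(x)=0 .
\]
So $\omega$ defines an invariant section of the conormal bundle of $Kx$. As $K$ is reductive, $\omega=df(x)$ for an invariant $f$. For a homogeneous invariant $g$ we get $0=\{f,g\}(x)=\pm\deg(g)\,g(x)$. Thus $y=0$.
\end{proof}

\begin{proposition}\label{prop:lattice}
Let $\chi:Z\to\BF$ satisfy $\chi(Z\cap F_d\cB)\subseteq\hbar^{-d}R$ for all $d$. Every $M\in\Adm(\cB\otimes\BF,K)_\chi$ has the form $\Lambda[\hbar^{-1}]$ for a lattice $\Lambda$. If $\chi$ takes values in $\kk$, then $\Lambda$ is supported over $0$.
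\end{proposition}

\begin{proof}
Choose a finite set $\Xi$ of $K$-types whose isotypic components generate $M$. Choose $a_1,\dots,a_r\in\cB^K$, of degrees $d_i>0$, whose symbols generate $\kk[Y]^K$. Let $s\ge1$ be the smallest rational number such that, for $\epsilon=\hbar^s$, all eigenvalues of the $\epsilon^{d_i}a_i$ on the spaces $M_\tau$, $\tau\in\Xi$, are integral. Extend scalars to a ring $R'$ containing $\epsilon$.

The algebra $\cB_\epsilon^K$ is spanned by ordered monomials in the $\epsilon^{d_i}a_i$. Its image in $\operatorname{End}M_\tau$, $\tau\in\Xi$, is therefore finite over $R'$, and it preserves a full $R'$-lattice $\Lambda^0_\tau\subseteq M_\tau$. Put $\Lambda=\cB_\epsilon\cdot\bigoplus_{\tau\in\Xi}\tau\otimes\Lambda^0_\tau$. For any $\sigma$, the right $\cB_\epsilon^K$-module $\Hom_K(\sigma,\cB_\epsilon\otimes\tau)$ is finitely generated, by Hilbert's theorem applied to the associated graded. Hence $\Lambda_\sigma$ is finite over $R'$, and $\Lambda$ is a lattice for $\cB_\epsilon$.

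Suppose $s>1$. For $z\in Z\cap F_d\cB$ with $d>0$, the scalar $\epsilon^d\chi(z)$ lies in the maximal ideal. So $\overline\Lambda$ is supported in $Y_0$, and hence over $0$ by Lemma \ref{lem:trace}. But by minimality of $s$, some $\epsilon^{d_i}a_i$ has a unit eigenvalue. This is a contradiction, so $s=1$. The last assertion is again Lemma \ref{lem:trace}.
\end{proof}

\begin{lemma}\label{lem:split}
The category of lattices is the direct sum, over $y\in Y\git K$, of the categories of lattices supported over $y$.
\end{lemma}

\begin{proof}
Given finitely many lattices, let $y_1,\dots,y_r$ be the points over which they are supported. Choose $a\in\cB_R^K$ whose reduction takes distinct values $\alpha_i\in\kk$ at the $y_i$. By Hensel's lemma on each $\Lambda_\tau$, we have $\Lambda=\bigoplus_i\Lambda^i$, where $\Lambda^i$ consists of the $v$ such that $(a-\alpha_i)^nv\to0$ in the $\hbar$-adic topology. For $b\in\cB_R$,
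\[
(a-\alpha_i)^nbv=\sum_j\binom nj\big((\operatorname{ad}a)^jb\big)(a-\alpha_i)^{n-j}v,\qquad(\operatorname{ad}a)^jb\in\hbar^{2j}\cB_R .
\]
So each $\Lambda^i$ is a submodule. Morphisms preserve this decomposition.
\end{proof}

Since lattices are finitely generated, $\Adm(\cB\otimes\BF,K)_\chi$ is obtained from the category of lattices with central character $\chi$ by inverting $\hbar$ in the $\Hom$ spaces.

\subsection{Completion at a closed orbit}\label{sub:completion}

Let $x\in\mu^{-1}(0)$ have a closed $K$-orbit. Put $H=K_x$ and $\cA=\cB^\wedge_x$. A \textbf{local module} is a finitely generated $\cA$-module $N$ with a compatible $(\fk,H)$-module structure, such that $H$ acts rationally on each $N/\fm^nN$ and $\Phi_\hbar(\xi)$ acts as $\hbar^2\xi$. It is a \textbf{local lattice} if it has no $\hbar$-torsion and $\Hom_{\fk,H}(\tau,N)$ is finite over $R$ for every $\tau$.

\begin{proposition}\label{prop:completion}
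Completion $\Lambda\mapsto\Lambda^\wedge_x$ is an equivalence from lattices supported over $Kx$ to local lattices. Moreover $\Lambda_\tau=\Hom_{\fk,H}(\tau,\Lambda^\wedge_x)$.
\end{proposition}

\begin{proof}
Consider all finitely generated $K$-equivariant $\cB_R$-modules on which $\Phi_\hbar(\xi)=\hbar^2\xi$, torsion being allowed. Completion takes them to local modules. For a local module $N$, form the Zuckerman module
\[
\Gamma(N)=\bigoplus_{\tau\text{ irreducible}}\tau\otimes\Hom_{\fk,H}(\tau,N).
\]
It is an equivariant $\cB_R$-module, and there are adjunction maps $\Lambda\to\Gamma(\Lambda^\wedge_x)$ and $\Gamma(N)\to N$. Let $I\subseteq\cB_R$ be the preimage of the ideal of $Kx$.

\textit{Modules killed by a power of $I$.} Equivariant modules killed by $I$ are equivariant vector bundles on $K/H$. Local modules killed by $I$ are coinduced from their fibers, by Blattner's imprimitivity theorem \cite{Bla}. Both categories are thus equivalent to finite dimensional $H$-modules, and completion and $\Gamma$ are mutually inverse. For a coinduced $N$ we also have $H^1(\fk,H;\tau^*\otimes N)=0$, by Shapiro's lemma and reductivity of $H$. Induction on $n$ and the five lemma now show that, on modules killed by $I^n$, the functor $\Gamma$ is exact and inverse to completion. For any local module $N$, it follows that
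\begin{equation}\label{eq:limit}
\Gamma(N)_\tau=\varprojlim_n\Gamma(N/I^nN)_\tau
\end{equation}
is a limit of surjections of finite dimensional spaces.

\textit{Full faithfulness.} Let $\Lambda$ be a lattice supported over $Kx$. Its completion has no $\hbar$-torsion, by exactness. Fix $j$ and let $P=\bigcap_nI^n(\Lambda/\hbar^j\Lambda)$. By the Artin--Rees property $IP=P$, so the support of $P/\hbar P$ does not meet $Kx$. Every nonempty closed $K$-stable subset of the fiber of $Y\to Y\git K$ through $x$ contains $Kx$. Hence $P=0$.

Since $(\Lambda/\hbar^j\Lambda)_\tau$ is finite dimensional, $(I^n\Lambda)_\tau\subseteq\hbar^j\Lambda_\tau$ for large $n$. So $\Lambda_\tau=\varprojlim(\Lambda/I^n\Lambda)_\tau$. By \eqref{eq:limit}, $\Lambda\to\Gamma(\Lambda^\wedge_x)$ is an isomorphism. This proves full faithfulness and the last assertion.

\textit{Essential surjectivity.} Let $N$ be a local lattice and $\Lambda=\Gamma(N)$. Choose a finite dimensional $K$-stable subspace of $\Lambda$ whose image generates $\Gamma(N/IN)$, and let $\Lambda'$ be the submodule it generates. Then $\Lambda'$ maps onto every $\Gamma(N/I^nN)$.

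The kernels of the maps $\Lambda_\tau\to\Gamma(N/I^nN)_\tau$ have zero intersection. As $\Lambda_\tau$ is finite over the complete ring $R$, Chevalley's lemma shows that they are eventually contained in $\hbar\Lambda_\tau$. Hence $\Lambda'=\Lambda$, and $I^K$ acts nilpotently on each $\overline\Lambda_\tau$. So $\Lambda$ is a lattice supported over $Kx$.

The map $\Lambda^\wedge_x\to N$ is surjective modulo $I$, hence surjective. It becomes an isomorphism after applying $\Gamma$, so its kernel $N'$ satisfies $\Gamma(N')=0$. By \eqref{eq:limit}, $N'/IN'=0$, and therefore $N'=0$.
\end{proof}

\section{Restriction to the slice}\label{sec:slice}

We now take $\cB=\cU(\fg)$. Let $c,\lambda_0\in\ft^*$, let $L$ be the centralizer of $c$, and put
\[
\lambda(\hbar)=\lambda_0+\hbar^{-2}c\in\ft^*\otimes\BF .
\]
Let $x\in\fk^\perp$ have a closed orbit and semisimple part conjugate to $c$. Conjugating $K$, we may assume that $x=c+e$ and $H=K_x\subseteq Q$. Since $\fh$ centralizes the $\mathfrak{sl}_2$-triple, $e|_\fh=0$. Since $x|_\fh=0$, also $c|_\fh=0$. Write $\cA=\cU(\fg)^\wedge_x$ and $\cS=\cB_x^\wedge$. Let $\Phi_\cS:\fh\to\cS$ be the map $\Phi_\hbar$ of the Hamiltonian algebra $\cB_x$.

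\subsection{The completed enveloping algebra}

\begin{lemma}\label{lem:local}
Let $V=T_x(G\cdot x)$. There is an $H$-equivariant isomorphism $\cA\cong\BA(V)^\wedge\hot_R\cW(\fl,e)^\wedge$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For $\eta\in\fh$, it sends $\hbar^2\eta$ to $\hbar^2(\Phi_V(\eta)+\Phi_\cW(\eta))$.
\item The kernel of $\chi_{\lambda(\hbar)}$ in $\cZ(\fg)_R$ and the kernel of $\chi_{\lambda_0}$ in $\cZ(\fl)_R$ generate the same ideal.
\item On cotangent spaces, the induced projection $\fg\to V$ is the natural map $\fg\to\fg/\fg_x\cong V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $LU$ be a parabolic subgroup and $U^-$ the opposite unipotent radical. The action of $\fg$ on the open subset $U^-\times L$ of $G/U$ commutes with right translations by $L$. It gives an $L$-equivariant homomorphism
\[
\varphi:\cU(\fg)\to\cD(\fu^-)\otimes\cU(\fl).
\]
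An element $\xi\in\fl$ goes to a linear vector field plus $\xi$. That vector field is $\Phi_{\fu\oplus\fu^-}(\xi)-\rho_\fu(\xi)$, where $\rho_\fu$ is the half sum of the roots of $\fu$. We absorb $\rho_\fu$ into an automorphism of $\cU(\fl)$. Then $\varphi(\xi)=\Phi_{\fu\oplus\fu^-}(\xi)+\xi$, and $\varphi$ restricts to the map $\cZ(\fg)\to\cZ(\fl)$ corresponding to $\ft^*/W_L\to\ft^*/W$.

Pass to Rees algebras, using twice the order filtration on $\cD(\fu^-)$. Modulo $\hbar$, and after identifying $\fg$ with $\fg^*$, the homomorphism $\varphi$ is dual to
\[
U^-\times\fu\times\fl\to\fg,\qquad(u,n,y)\mapsto\Ad(u)(y+n).
\]
This map is \'etale at $(1,0,x)$, because $\operatorname{ad}x$ is invertible on $\fu^-$. Hence $\cA\cong\BA(\fu\oplus\fu^-)^\wedge\hot\cU(\fl)^\wedge_{c+e}$.

Next, $\hbar^2\xi\mapsto\hbar^2\xi+c(\xi)$ identifies $\cU(\fl)^\wedge_{c+e}$ with $\cU(\fl)^\wedge_e$. It fixes $\hbar^2\fh$ and changes the parameter $\lambda(\hbar)$ to $\lambda_0$. Finally we apply Theorem \ref{thm:losev}.

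Part (a) holds by construction. Part (b) holds because $\ft^*/W_L\to\ft^*/W$ is \'etale at $c$. For (c), the Poisson tensor of the Slodowy slice vanishes at $e$. So the linear terms of $\cW^\wedge$ span the radical $\fg_x$ of the form $x([\cdot,\cdot])$, and the linear terms of the Weyl algebra map isomorphically onto $\fg/\fg_x$.
\end{proof}

Let $\xi_1,\dots,\xi_r$ be a basis of an $H$-stable complement to $\fh$ in $\fk$. Their images $p_i\in V$ span an isotropic subspace. Choose an $H$-stable dual isotropic subspace with basis $q_i$. The orthogonal complement of the $p_i$ and $q_i$ is $S_x$. Regarding these vectors as generators of $\BA(V)^\wedge$, we have
\[
\cA=\cS[[q,p]],\qquad\{p_i,q_j\}=\delta_{ij},\qquad\Phi_\hbar(\xi_i)\equiv p_i\pmod{\fm_\cS+\fm^2},
\]
where $\fm_\cS$ is the maximal ideal of $\cS$. As $K$ and $H$ are reductive, $\fh$ acts on $\fk/\fh$ with trace zero. So Lemma \ref{lem:local}(a) can be written
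\begin{equation}\label{eq:moment}
\Phi_\hbar(\eta)=\sum_i(\eta\cdot q_i)\,p_i+\Phi_\cS(\eta),\qquad\eta\in\fh .
\end{equation}

\subsection{A technical lemma}

The operators $\hbar^{-2}\Phi_\hbar(\xi)$ act on local lattices, but the operators $\hbar^{-2}p_i$ need not. We correct this by changing coordinates. Put
\[
\cL=\cA\,\Phi_\hbar(\fk)+\hbar^2\cA .
\]
This is a closed two-sided ideal, since $\cA/\hbar^2\cA$ is commutative. The Leibniz rule gives $\{\cL,\cL\}\subseteq\cL$. Let $\cE=\cS[[q]]$ be the centralizer of the $q_i$.

\begin{lemma}\label{lem:straight}
There are an $H$-stable subalgebra $\cS'\subseteq\cE$ and elements $p_i'\in p_i+(\cE\cap\fm)$, transforming under $H$ like the $p_i$, such that:
\begin{enumerate}[label=(\alph*)]
\item The projection $\cE\to\cE/(q)=\cS$ restricts to an isomorphism $\cS'\cong\cS$, which is the identity on the center of $\cA$.
\item The $p_i'$ commute with each other and with $\cS'$, $\{p'_i,q_j\}=\delta_{ij}$, and $\cA=\cS'[[q,p']]$.
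\item For $\eta\in\fh$ we have $\Phi_\hbar(\eta)=\sum_i(\eta\cdot q_i)p_i'+\Phi'(\eta)$, where $\Phi'(\eta)\in\cS'$ corresponds to $\Phi_\cS(\eta)$.
\item The ideal $\cL$ is generated by the $p_i'$, $\Phi'(\fh)$ and $\hbar^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the formal implicit function theorem in the commutative ring $\cA/\hbar^2=(\cE/\hbar^2)[[p]]$. There are $z_i\in\cE\cap\fm$, unique modulo $\hbar^2$, such that the elements $P_i=p_i-z_i$ generate the same ideal modulo $\hbar^2$ as the $\Phi_\hbar(\xi_i)$. By uniqueness and complete reducibility we can choose the $z_i$ equivariantly. Then $P_i\in\cL$ and $\{P_i,q_j\}=\delta_{ij}$. By the Jacobi identity,
\[
F_{ji}:=\{P_j,P_i\}\in\cE\cap\cL .
\]

The Euler element $\sum_iq_iP_i$ is $H$-invariant and lies in $\cL\cap\fm^2$. So the derivation $D=\{\sum_iq_iP_i,\,\cdot\,\}$ preserves $\cL$ and each $\fm^n$. On $\cE$ it is
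\[
D=\sum_iq_i\frac{\partial}{\partial q_i}-\sum_iq_i\{z_i,\,\cdot\,\}.
\]
The second term raises the degree in $q$, so $D$ acts on $(q)^n/(q)^{n+1}$ by the scalar $n$. Hence $\cE$ is the product of the eigenspaces of $D$, with eigenvalues $0,1,2,\dots$. Let $\cS'$ be the kernel of $D$ on $\cE$. Then (a) holds, and $\cE=\cS'[[q]]$ because $Dq_i=q_i$.

The operator $2+D$ is invertible on $\cE$. Modulo any $\fm^n$ its inverse is a polynomial in $D$, so the inverse preserves the closed subspace $\cE\cap\cL$. Put
\[
p_i'=P_i-\sum_jq_j\,(2+D)^{-1}F_{ji}.
\]
From $DP_i=-P_i+\sum_jq_jF_{ji}$ we get $Dp_i'=-p_i'$. Clearly $\{p_i',q_j\}=\delta_{ij}$. The brackets $\{p_i',s\}$, for $s\in\cS'$, and $\{p_i',p_j'\}$ lie in $\cE$. They have $D$-eigenvalues $-1$ and $-2$, so they vanish. Since $p_i'-p_i\in\cE\cap\fm$, we have $\cA=\cE[[p']]$. This proves (b).

By equivariance, $\Phi'(\eta)=\Phi_\hbar(\eta)-\sum_i(\eta\cdot q_i)p_i'$ commutes with all $q_j$ and $p_j'$. So it lies in $\cS'$. By \eqref{eq:moment} it is congruent to $\Phi_\cS(\eta)$ modulo $(q)$. This proves (c).

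Finally, $\cL$ is generated by the $P_i$, $\Phi_\hbar(\fh)$ and $\hbar^2$, and $p_i'-P_i\in\fm\cL$. Nakayama's lemma and (c) give (d).
\end{proof}

\subsection{Restriction of local lattices}

We apply the definitions of \S\ref{sub:completion} both to $(\cU(\fg),K,x)$ and to $(\cB_x,H,0)$.

\begin{proposition}\label{prop:restriction}
There is an $R$-linear equivalence $N\mapsto N_0$ from local lattices over $\cA$ to local lattices over $\cS$, such that
\[
\Hom_{\fk,H}(\tau,N)\cong\Hom_H(\tau,N_0).
\]
It matches the central character $\chi_{\lambda(\hbar)}$ with $\chi_{\lambda_0}$.
\end{proposition}

\begin{proof}
Identify $\cS$ with $\cS'$. A local module without $\hbar$-torsion is the same as a finitely generated $H$-equivariant $\cA$-module $N$ without $\hbar$-torsion, such that $\cL N\subseteq\hbar^2N$ and the differential of the $H$-action is $\hbar^{-2}\Phi_\hbar|_\fh$.

By Lemma \ref{lem:straight}, the operators $\partial_i=\hbar^{-2}p_i'$ act on such an $N$. They commute with each other and with $\cS'$, and $[\partial_i,q_j]=\delta_{ij}$. Taylor's formula gives
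\[
N=N_0[[q]],\qquad N_0=\bigcap_i\ker\partial_i\cong N/qN .
\]
Let $\fm'$ be the maximal ideal of $\cS'$. Since $p_i'N\subseteq\hbar^2N$, we have $N_0/\fm'N_0=N/\fm N$. So $N_0$ is finitely generated over $\cS'$. By Lemma \ref{lem:straight}(c), the differential of the $H$-action on $N_0$ is $\hbar^{-2}\Phi'$.

Conversely, given a local $\cS'$-module $N_0$ without torsion, let $p_i'$ act on $N_0[[q]]$ by $\hbar^2\partial/\partial q_i$. Parts (c) and (d) of the lemma show that this is a local $\cA$-module. The two constructions are mutually inverse. They match central characters by Lemmas \ref{lem:local}(b) and \ref{lem:straight}(a).

It remains to compare multiplicity spaces. Filter $N$ by $F^nN=\prod_\alpha q^\alpha\fm'^{\,n-|\alpha|}N_0$. Then $\fm F^nN\subseteq F^{n+1}N$. For a basis $\eta_j$ of $\fh$, Lemma \ref{lem:straight}(d) lets us write
\[
\Phi_\hbar(\xi_i)=\sum_ja_{ij}p_j'+\sum_jb_{ij}\Phi'(\eta_j)+\hbar^2c_i ,
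\]
and comparison of linear terms gives $a_{ij}\equiv\delta_{ij}\pmod\fm$. So $\xi_i$ acts on $N$ as $\partial_i$ plus an operator preserving the filtration. Consider
\[
\Psi:N\to\Hom_{\cU(\fh)}(\cU(\fk),N_0),\qquad\Psi(v)(u)=uv\bmod qN .
\]
Filter the target by the conditions $\phi(\xi^\alpha)\in\fm'^{\,n-|\alpha|}N_0$, where $\xi^\alpha$ runs over ordered monomials. Then $\gr\Psi$ sends $q^\alpha v$ to the map $\xi^\beta\mapsto\alpha!\,\delta_{\alpha\beta}v$. Both sides are complete, so $\Psi$ is an isomorphism. Frobenius reciprocity gives $\Hom_{\fk,H}(\tau,N)\cong\Hom_H(\tau,N_0)$. Every irreducible $H$-module occurs in some $\tau$, so the finiteness conditions on the two sides agree.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We return to the notation of \S\ref{sub:main}. Reductive subgroups are rigid under deformation, so after a conjugation we may assume that $G$, $T$ and $K$ are defined over $\Qb$. For the same reason, each quadruple $(L,K_x,e,S_x)$ has a form over $\Qb$. This has two consequences. First, the right side of Theorem \ref{thm:main} has a $\sigma$-semilinear autoequivalence for every $\sigma\in\Aut(\BC/\Qb)$. Second, it does not depend on the generic element $c$, since any two such elements are conjugate under $\Aut(\BC/\Qb)$.

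Choose a basis $c_1,\dots,c_m$ of $\fc$ consisting of characters of $T$. For $t\in\BC^m$ put
\[
\lambda_t=\lambda_0+\sum_it_ic_i .
\]
Let $\mathcal T$ be the set of $t$ such that $1,t_1,\dots,t_m$ are linearly independent over $\BQ$. By minimality of $\fc$, our $\lambda$ is $\lambda_t$ for some $t\in\mathcal T$.

\subsection{Generic case}\label{sub:generic}

Assume that $t_1,\dots,t_m$ are algebraically independent. Let $\kk\subseteq\BC$ be the algebraic closure of $\BQ(t_2/t_1,\dots,t_m/t_1)$ and put $c'=\sum_i(t_i/t_1)c_i$. If $m=0$, take $\kk=\Qb$, $c'=0$ and any transcendental $t_1$. We apply \S\ref{sec:slice} to $c'$.

The character $\chi_{\lambda(\hbar)}$ satisfies the hypothesis of Proposition \ref{prop:lattice}. The reduction of a lattice with this central character is supported on points of $\fk^\perp$ whose semisimple part is conjugate to $c'$. By Lemma \ref{lem:split} and Proposition \ref{prop:completion}, such lattices are direct sums of local lattices at closed orbits $Kx$. By Proposition \ref{prop:restriction}, the latter correspond to local lattices over $\cB_x^\wedge$ with central character $\chi_{\lambda_0}$. By Propositions \ref{prop:completion} and \ref{prop:lattice} for $\cB_x$, these give all of $\Adm(\cB_x\otimes\BF,K_x)_{\lambda_0}$ after inverting $\hbar$. Only rigid orbits contribute, by Lemma \ref{lem:finite}. We obtain an $\BF$-linear equivalence
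\begin{equation}\label{eq:formal}
\Adm(\cU(\fg)\otimes\BF,K)_{\lambda(\hbar)}\cong\bigoplus_{Kx\in\Omega(c')}\Adm(\cB_x\otimes\BF,K_x)_{\lambda_0},
\end{equation}
under which $\Hom_K(\tau,M)\cong\bigoplus_x\Hom_{K_x}(\tau,M_x)$.

An admissible module over a finite extension $\BF'$ of $\BF$ is an admissible module over $\BF$ with an action of $\BF'$. So \eqref{eq:formal} extends to $\BF'$. Since the modules are finitely presented, it extends to the algebraic closure $\overline\BF$.

The field $\kk$ is countable and $t_1$ is transcendental over it. Hence there is an isomorphism $\overline\BF\cong\BC$ over $\kk$ sending $\hbar^{-2}$ to $t_1$. It sends $\lambda(\hbar)$ to $\lambda_t$. The finite set $\Omega(c')$ is the same over $\kk$ and over $\BC$. Multiplication by $t_1$ identifies it with $\Omega(\lambda_t-\lambda_0)$ and preserves the quadruples $(L,K_x,e,S_x)$. This proves Theorem \ref{thm:main}, including the formula for $K$-types, in the generic case.

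\subsection{Two conjugations}

Write $\mathbf e(t)=(e^{2\pi it_1},\dots,e^{2\pi it_m})$.

\begin{proposition}\label{prop:conj}
Let $t,t'\in\mathcal T$ and $\sigma\in\Aut(\BC/\Qb)$. Suppose that $t'=\sigma(t)$ or that $\mathbf e(t')=\sigma(\mathbf e(t))$. Then there is a $\sigma$-semilinear equivalence $\Adm(\fg,K)_{\lambda_t}\cong\Adm(\fg,K)_{\lambda_{t'}}$.
\end{proposition}

\begin{proof}
In the first case we extend scalars along $\sigma$. For the second we localize.

Take $\gamma\in\fc\cap\ft^*_\BQ$ with centralizer $L$, and choose positive roots so that $\gamma-\varepsilon\lambda_0$ is dominant for small $\varepsilon>0$. Then $\lambda_t$ is antidominant for every $t\in\mathcal T$. Its singular roots are those killing both $\fc$ and $\lambda_0$. They are generated by a set $\Pi^0$ of simple roots, independent of $t$.

Let $X=G/B$ be the flag variety. Let $\Sigma\subseteq T^*X$ be the preimage, under the moment map, of the $K$-nullcone in $\fk^\perp$. Let $\cC_t$ be the category of coherent $K$-equivariant $\cD_{\lambda_t}$-modules $\cF$ with $\Ch(\cF)\subseteq\Sigma$. Petukhov \cite{Pet} showed that $\Sigma$ is isotropic, and that a finitely generated $(\fg,K)$-module is admissible exactly when its associated variety lies in the nullcone. So objects of $\cC_t$ are holonomic. By \cite{BB81}, the global sections functor identifies $\Adm(\fg,K)_{\lambda_t}$ with the quotient of $\cC_t$ by the objects without sections.

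An irreducible $\cD_{\lambda_t}$-module has no sections if and only if, for some $\alpha\in\Pi^0$, it is a twist of an inverse image from the partial flag variety $X_\alpha$ \cite[\S\S2--3]{HMSW}. The fibers of $X\to X_\alpha$ are projective lines, so this means that its characteristic variety lies in $X\times_{X_\alpha}T^*X_\alpha$. It therefore suffices to find an equivalence $\cC_t\cong\cC_{t'}$ which preserves the characteristic varieties of irreducible constituents.

On a smooth complex algebraic variety, the enhanced solution functor is an anti-equivalence from holonomic $\cD$-modules to perverse $\BC$-constructible enhanced ind-sheaves \cite{DK,Ito}. It is compatible with inverse images and external products, and the ordinary solution complex $\Sol$ is recovered by sheafification. The automorphism $\sigma$ acts on enhanced ind-sheaves through their coefficients and commutes with these operations (compare \cite[\S2.2]{BHHS}). It preserves $\BC$-constructibility, because the exponential ind-sheaves occurring in the local normal forms are defined over $\BQ$. It preserves perversity, which is defined through sheafification.

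We thus obtain an exact $\sigma$-semilinear autoequivalence $\cF\mapsto\cF^\sigma$ of holonomic $\cD$-modules. It commutes with smooth inverse images and external products, and $\Sol(\cF^\sigma)=\Sol(\cF)^\sigma$. The characteristic variety of $\cF$ is the microsupport of $\Sol(\cF)$ \cite[Theorem 11.3.3]{KS}. Hence $\Ch(\cF^\sigma)=\Ch(\cF)$.

Objects of $\cC_t$ can be viewed as $\cD$-modules on $G/[B,B]$ which are $K$-equivariant, and $T$-equivariant against the multiplicative local system on $T$ with exponent $\lambda_t+\rho$ \cite{BB93}. These structures are isomorphisms between smooth inverse images and external products, so $\cF\mapsto\cF^\sigma$ transports them. Since $\sigma$ fixes roots of unity, it turns the local system for $t$ into the one for $t'$. This gives the required equivalence.
\end{proof}

Let $\sim$ be the equivalence relation on $\BC^m$ generated by the two relations in Proposition \ref{prop:conj}. It preserves $\mathcal T$. Indeed, for $n\in\BZ^m$, the number $n\cdot t$ is rational exactly when the corresponding monomial in $\mathbf e(t)$ is a root of unity.

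\begin{lemma}\label{lem:transc}
Every $t\in\mathcal T$ is equivalent to a tuple of algebraically independent numbers.
\end{lemma}

\begin{proof}
Choose $t$ in its class so that $d=\operatorname{trdeg}\Qb(t)$ is maximal. Let $A\subseteq\BC^m$ be the $\Qb$-Zariski closure of $t$, and let $A'\subseteq(\BC^\times)^m$ be the $\Qb$-Zariski closure of $\mathbf e(A)$. Both are irreducible, and $\dim A'\ge\dim A=d$. Any two $\Qb$-generic points of an irreducible $\Qb$-variety are conjugate. So by Baire's theorem we may move $t$ within $A$ and assume that $\mathbf e(t)$ is generic in $A'$.

A very general point $t'$ on a local branch of $\mathbf e^{-1}(A')$ has $\mathbf e(t')$ generic in $A'$, and it lies on no $\Qb$-variety of dimension less than $\dim A'$. Thus $t'\sim t$, and maximality of $d$ gives $\dim A'=d$. Consequently $A'$ is also the Zariski closure of $\mathbf e(A)$ over $\BC$.

By Ax's theorem \cite{Ax}, the Zariski closure of the exponential of an irreducible algebraic variety is a coset of a subtorus. If $d<m$, there is therefore a nonzero $n\in\BZ^m$ whose monomial is constant on $A'$. Then $n\cdot t$ is constant on the connected set $A$. Both varieties are defined over $\Qb$, so $n\cdot t$ and $e^{2\pi i\,n\cdot t}$ are algebraic. By the Gelfond--Schneider theorem $n\cdot t\in\BQ$, contrary to $t\in\mathcal T$.
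\end{proof}

\subsection{General case}

Let $t\in\mathcal T$. By Lemma \ref{lem:transc} and Proposition \ref{prop:conj}, there are an algebraically independent tuple $t'$, an element $\sigma\in\Aut(\BC/\Qb)$, and a $\sigma$-semilinear equivalence $\Adm(\fg,K)_{\lambda_t}\cong\Adm(\fg,K)_{\lambda_{t'}}$. We compose it with the equivalence of \S\ref{sub:generic} and then with a $\sigma^{-1}$-semilinear autoequivalence of the target. The result is $\BC$-linear. Together with Lemma \ref{lem:finite}, this proves Theorem \ref{thm:main}.\qed

\section{Character formula for irreducible modules}\label{sec:char}

In this section no $\alpha^\vee(\lambda)$ is rational. Then $L=T$ and $e=0$, and $H=K_x$ is a subgroup of $T$. The local category consists of the admissible $H$-equivariant $\BA(S_x)$-modules on which $\fh$ acts by $\Phi_{S_x}+\lambda_0$. Categories of this kind were studied by Musson--Van den Bergh \cite{MV}; see also \cite{BLPW}.

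\subsection{Chambers}\label{sub:chambers}

Since $H$ is diagonalizable, $\BA(S_x)$ has standard generators $y_i,\partial_i$, $1\le i\le n$, with $H$-weights $\theta_i,-\theta_i$. Put $E_i=\frac12(y_i\partial_i+\partial_iy_i)$, so that $\Phi_{S_x}(\eta)=\sum_id\theta_i(\eta)E_i$. Define
\[
\cP_x=\Big\{(a,\chi)\in\BC^n\times X^*(H)\ \Big|\ d\chi=\lambda_0|_\fh+\sum_ia_i\,d\theta_i\Big\}.
\]
The group $\BZ^n$ acts freely on $\cP_x$. Its $i$-th generator adds $1$ to $a_i$ and adds $\theta_i$ to $\chi$. We join $(a,\chi)$ to its image under the $i$-th generator unless $a_i=-\frac12$. A \textbf{chamber} is a connected component of the resulting graph. It is \textbf{bounded} if it contains finitely many points with any given $\chi$.

\begin{proof}[Proof of Theorem \ref{thm:char}]
The $E_i$ commute with each other and with $H$. So an admissible module is a direct sum of generalized weight spaces indexed by $\cP_x$. The operators $y_i$ and $\partial_i$ map the weight space of a point to that of its $i$-th translate and back, and $\partial_iy_i=E_i+\frac12$. They are therefore isomorphisms along the edges of the graph.

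The irreducible generalized weight modules of the first Weyl algebra have one dimensional weight spaces. They are determined by their supports, which are $\frac12+\BZ_{\ge0}$, $-\frac12+\BZ_{\le0}$, and the cosets of $\BZ$ other than $\frac12+\BZ$. Those of $\BA(S_x)$ are their tensor products. An equivariant structure is determined by the character $\chi$ on one weight space.

Hence the irreducible equivariant generalized weight modules correspond to chambers $\Delta$. The module attached to $\Delta$ restricts to $H$ as $\bigoplus_{(a,\chi)\in\Delta}\chi$, and it is admissible exactly when $\Delta$ is bounded. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Spherical case}

Let $\mathsf A$ be the path algebra of the quiver with two vertices and one arrow in each direction, modulo the two paths of length $2$.

\begin{theorem}\label{thm:spherical}
Suppose that $K$ has finitely many orbits on the flag variety and that no $\alpha^\vee(\lambda)$ is rational. Then all chambers are bounded. The blocks of $\Adm(\fg,K)_\lambda$ correspond to pairs of an orbit $Kx\in\Omega(c)$ and a $\BZ^n$-orbit in $\cP_x$. The block through $(a,\chi)$ is equivalent to the category of finite dimensional $\mathsf A^{\otimes k}$-modules, where $k=\#\{i\mid a_i\in\frac12+\BZ\}$.

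In particular, its irreducible objects are indexed by $\{0,1\}^k$. Each occurs exactly once in every indecomposable projective of the block, in the radical layer given by the Hamming distance.
\end{theorem}

\begin{proof}
We first show that the $d\theta_i$ are linearly independent. The asymptotic cone of $Gc\cap\fk^\perp$ consists of nilpotent elements of $\fk^\perp$. These form the image of the union of the conormal bundles of the $K$-orbits on $X$. Hence
\[
\dim(Gc\cap\fk^\perp)\le\dim X=r+n,\qquad r=\dim K/H .
\]
Reduce Lemma \ref{lem:straight}(d) modulo $\hbar$ and the central character. It shows that $Gc\cap\fk^\perp$ is, formally at $x$, the product of an $r$-dimensional disc and the zero fiber of the moment map of $S_x$. That fiber has dimension at least $2n-\operatorname{rank}(d\theta_i)$. So the rank is $n$.

It follows that $\chi$ determines $a$, so all chambers are bounded. It also follows that the $E_i$ act semisimply. A module supported on one $\BZ^n$-orbit is then given by one finite dimensional space for each of the $2^k$ chambers, together with the maps $y_i,\partial_i$ across the walls $a_i=-\frac12$. Maps in different directions commute, and both composites across a wall vanish. These are the relations of $\mathsf A^{\otimes k}$.
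\end{proof}

\section{An example in type $A$}\label{sec:example}

Let $G=GL_{n+1}\times GL_n$ and let $K=GL_n$ be embedded diagonally. Then $\fk^\perp$ consists of the pairs $(Y,-A)$, where $Y\in\mathfrak{gl}_{n+1}$ and $A$ is its upper left $n\times n$ corner. Write
\[
\lambda=(\lambda_1,\dots,\lambda_{n+1};-\mu_1,\dots,-\mu_n).
\]
For $z\in\BC/\BQ$, let $a_z$ and $b_z$ be the numbers of $\lambda_i$ and of $\mu_j$ in the class $z$. Put $m_z=\min(a_z,b_z)$.

A closed $K$-orbit is determined by the characteristic polynomials of $Y$ and $A$, so exactly one has semisimple part conjugate to $c$. By Rallis--Schiffmann \cite{RS}, it contains a point with $Y=Y_1\oplus A_2$ and $A=A_1\oplus A_2$, where $A_2$ is semisimple, and $Y_1,A_1$ are cyclic with no common eigenvalue. Hence
\[
L=\prod_zGL_{a_z}\times GL_{b_z},\qquad K_x=\prod_zGL_{m_z}.
\]
If $a_z\ne b_z$, the component of $e$ in the larger factor has Jordan type $(|a_z-b_z|,1^{m_z})$. All other components vanish. The identity $S_x=\fg-\fg_x-2(\fk-\fk_x)$ of virtual $K_x$-modules gives
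\[
S_x=\bigoplus_{a_z=b_z}\BC^{m_z}\oplus(\BC^{m_z})^* ,
\]
so the orbit is rigid. Thus the right side of Theorem \ref{thm:main} is the category attached to a product over $z$. The factor at $z$ is the Bessel datum for $(GL_{a_z},GL_{b_z})$ when $a_z\ne b_z$, and the Fourier--Jacobi datum when $a_z=b_z$.

Suppose that no $\lambda_i-\mu_j$ is rational. Then $K_x$ is trivial, $S_x=0$, and $e$ is principal in $\fl$, so $\cB_x=\cZ(\fl)$. Therefore $\Adm(\fg,K)_\lambda$ is equivalent to Kostant's category of non-degenerate Whittaker modules for $\fl$ with infinitesimal character $\chi_{\lambda_0}$. It is semisimple with a single irreducible object, however singular $\lambda$ may be.

Finally, let $n=1$, with $\lambda_1-\mu_1$ rational and $\lambda_2-\mu_1$ irrational. Then $K_x=GL_1$, and $S_x$ has weights $\pm1$. Theorem \ref{thm:spherical} gives two linked irreducible modules if $\lambda_1-\mu_1\in\frac12+\BZ$, and one irreducible module otherwise. These are the highest weight, lowest weight and dense modules of $\mathfrak{gl}_2$ on which $E_{11}$ has eigenvalues in $\mu_1+\BZ$.

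\begin{thebibliography}{BLPW12}
\bibitem[Ax72]{Ax} J. Ax, \textit{Some topics in differential algebraic geometry I}, Amer. J. Math. 94 (1972).
\bibitem[BHHS]{BHHS} D. Barco, M. Hien, A. Hohl, C. Sevenheck, \textit{Betti structures of hypergeometric equations}, arXiv:2012.12140.
\bibitem[BB81]{BB81} A. Beilinson, J. Bernstein, \textit{Localisation de $\fg$-modules}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem[BB93]{BB93} A. Beilinson, J. Bernstein, \textit{A proof of Jantzen conjectures}, Adv. Soviet Math. 16 (1993).
\bibitem[BZSV]{BZSV} D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, \textit{Relative Langlands duality}, arXiv:2409.04677.
\bibitem[BL21]{BL} R. Bezrukavnikov, I. Losev, \textit{Etingof's conjecture for quantized quiver varieties}, Invent. Math. 223 (2021).
\bibitem[Bla69]{Bla} R. Blattner, \textit{Induced and produced representations of Lie algebras}, Trans. Amer. Math. Soc. 144 (1969).
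\bibitem[BR03]{BR} C. Bonnaf\'e, R. Rouquier, \textit{Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig}, Publ. Math. IH\'ES 97 (2003).
\bibitem[BLPW12]{BLPW} T. Braden, A. Licata, N. Proudfoot, B. Webster, \textit{Hypertoric category $\cO$}, Adv. Math. 231 (2012).
\bibitem[BW20]{BW} N. Budur, B. Wang, \textit{Absolute sets and the decomposition theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
\bibitem[BLM19]{BLM} H. Bursztyn, H. Lima, E. Meinrenken, \textit{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).
\bibitem[DK16]{DK} A. D'Agnolo, M. Kashiwara, \textit{Riemann--Hilbert correspondence for holonomic D-modules}, Publ. Math. IH\'ES 123 (2016).
\bibitem[ES10]{ES} P. Etingof, T. Schedler, \textit{Poisson traces and D-modules on Poisson varieties}, Geom. Funct. Anal. 20 (2010).
\bibitem[HMSW]{HMSW} H. Hecht, D. Mili\v ci\'c, W. Schmid, J. Wolf, \textit{Localization and standard modules for real semisimple Lie groups II: Irreducibility and classification}, Pure Appl. Math. Q. (2025).
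\bibitem[Ito]{Ito} Y. Ito, \textit{Note on the algebraic irregular Riemann--Hilbert correspondence}, arXiv:2004.13518.
\bibitem[KS90]{KS} M. Kashiwara, P. Schapira, \textit{Sheaves on manifolds}, Springer, 1990.
\bibitem[Kos78]{Kos} B. Kostant, \textit{On Whittaker vectors and representation theory}, Invent. Math. 48 (1978).
\bibitem[Los10]{Lo10} I. Losev, \textit{Quantized symplectic actions and W-algebras}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Los11]{Lo11} I. Losev, \textit{Finite-dimensional representations of W-algebras}, Duke Math. J. 159 (2011).
\bibitem[MR01]{MR} J. McConnell, J. Robson, \textit{Noncommutative Noetherian rings}, Amer. Math. Soc., 2001.
\bibitem[MS97]{MS} D. Mili\v ci\'c, W. Soergel, \textit{The composition series of modules induced from Whittaker modules}, Comment. Math. Helv. 72 (1997).
\bibitem[MV98]{MV} I. Musson, M. Van den Bergh, \textit{Invariants under tori of rings of differential operators and related topics}, Mem. Amer. Math. Soc. 136 (1998).
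\bibitem[PZ04]{PZ} I. Penkov, G. Zuckerman, \textit{Generalized Harish-Chandra modules: a new direction in the structure theory of representations}, Acta Appl. Math. 81 (2004).
\bibitem[Pet]{Pet} A. Petukhov, \textit{Support varieties of $(\fg,\fk)$-modules of finite type}, arXiv:1101.0472.
\bibitem[RS]{RS} S. Rallis, G. Schiffmann, \textit{Multiplicity one conjectures}, arXiv:0705.2168.
\bibitem[Rom21]{Rom} A. Romanov, \textit{A Kazhdan--Lusztig algorithm for Whittaker modules}, Algebr. Represent. Theory 24 (2021).
\bibitem[Soe90]{Soe} W. Soergel, \textit{Kategorie $\cO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. 3 (1990).
\bibitem[Vog82]{Vog} D. Vogan, \textit{Irreducible characters of semisimple Lie groups IV}, Duke Math. J. 49 (1982).
\bibitem[Zha]{Zha} Q. Zhao, \textit{Kazhdan--Lusztig algorithm for Whittaker modules with arbitrary infinitesimal characters}, arXiv preprint, 2021.
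\end{thebibliography}

\end{document}
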